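\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\extdim}{ext.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}

\title{\bf Finitistic dimensions and ideals with cube zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every field we construct a finite-dimensional algebra $A$ of infinite
little finitistic dimension which has an ideal $I$ such that $I^3=0$ and
$A/I$ is representation-finite. This answers a question of Xi. We deduce
that the finitistic dimension conjecture fails for (1) algebras of extension
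dimension two, the least possible value, and (2) algebras of representation
dimension at most five.

\medskip
\noindent MSC2020: Primary 16E10; Secondary 16E05, 16G10, 16G60

\noindent{\it Keywords}: finitistic dimension; nilpotent ideal;
representation-finite algebra; extension dimension; representation dimension
\end{abstract}

\section{Introduction}

The finitistic dimension conjecture was publicized by Bass \cite{Ba} in 1960.
It predicts that the finite projective dimensions of the finitely generated
modules over an artin algebra are bounded. Many of its known cases concern
algebras that are close to being representation-finite. For example, Green and
Zimmermann-Huisgen \cite{GZ} proved it when the radical has cube zero, and
Igusa and Todorov \cite{IT} proved it when the representation dimension is at
most three. In 2026 the general conjecture was disproved by OpenAI \cite{O},
with an algebra over the complex numbers. That theorem leaves open how close
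to finite representation type a counterexample can be.

One way to measure closeness is by nilpotent ideals. Let $I$ be an ideal of an
artin algebra $A$ such that $A/I$ is representation-finite. Extending a result
of Wang \cite{Wa}, Xi \cite{X} showed that $A$ has finite finitistic dimension
if $I^2\rad A=0$, and he asked whether $I^3=0$ is already sufficient. For
$I=\rad A$ this is the theorem of Green and Zimmermann-Huisgen. Further
positive results under conditions on ideals are in \cite{Gu,We}.

In this paper we answer Xi's question in the negative. Over an arbitrary field
we construct a finite-dimensional algebra $A$ of infinite finitistic dimension
with an ideal $I$ such that $I^3=0$ and $A/I$ is representation-finite (Theorem
\ref{main}). The quotient $A/I$ has radical square zero, and its separated
quiver is a disjoint union of diagrams $\mathbb A_m$ with $m\le4$. Moreover,
$\rad^4A=0$.

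A second measure is the extension dimension of Beligiannis \cite{Be}, which
vanishes precisely for representation-finite algebras. Zheng, Ma and Huang
\cite{ZMH} proved that it equals the weak resolution dimension, and that the
conjecture holds when it is at most one. Our algebra has extension dimension
two, so their bound is optimal. A third measure is Auslander's representation
dimension. We obtain a counterexample whose representation dimension is four
or five. We do not decide between these values, so the case of representation
dimension exactly four remains open.

From \cite{O} we take the source of unboundedness. It is a finitely presented
group algebra with an endomorphism and a central idempotent $e$, together with
the idea of passing to the cone of $1-e$. As in \cite{NRS,O}, presentations
are encoded on three layers of a quiver by homogenization. Our contribution is
a way to carry out this process by elementary changes of presentation, each of
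which is an explicit piece of a minimal projective resolution. In each change,
every nonzero path of length three contains a homogenizing arrow or one other
specified arrow. These arrows form a representation-finite quotient, and the
remaining arrows generate an ideal with cube zero.

Section 2 fixes notation and lists the results that we quote. In Section 3 we
build algebras and minimal resolutions from layered quivers. The changes of
presentation are treated in Section 4. Section 5 contains the results on
ideals with cube zero and on extension dimension, and Section 6 deals with
representation dimension.

\section{Preliminaries}

We fix an arbitrary field $k$. Modules are finite-dimensional left modules,
and $D=\Hom_k(-,k)$. For a module $M$, we write $\add M$ for the class of
direct summands of finite direct sums of copies of $M$, and $\soc^iM$ for the
submodule annihilated by the $i$-th power of the radical.

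Let $A$ be a finite-dimensional algebra. Its finitistic dimension is
$\findim A=\sup\{\pd X\mid \pd X<\infty\}$. Its representation dimension
$\repdim A$ is the least global dimension of the endomorphism algebra of a
generator-cogenerator. For a module $T$, put $\langle T\rangle_1=\add T$, and
let $\langle T\rangle_{n+1}$ consist of the direct summands of extensions of
a module in $\langle T\rangle_n$ by a module in $\add T$. The extension
dimension $\extdim A$ is the least $n$ such that, for some $T$, all
$A$-modules lie in $\langle T\rangle_{n+1}$.

We use the following known facts.

\begin{Lem}\label{known}
Let $A$ be a finite-dimensional algebra.

$(1)$ {\rm\cite{IT}} If $\repdim A\le3$, then $\findim A<\infty$.

$(2)$ {\rm\cite[Corollary 3.12]{ZMH}} If $\extdim A\le1$, then
$\findim A<\infty$.

$(3)$ {\rm\cite[Theorem 3.5]{ZMH}} $\extdim A$ equals the weak resolution
dimension, that is, the least $n$ for which there is a module $M$ such that
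every module $X$ has an exact sequence
$0\to M_n\to\cdots\to M_0\to X\to0$ with all $M_i\in\add M$.

$(4)$ {\rm\cite{Au}} If $M$ is a generator-cogenerator and every $X$ has such
a sequence that stays exact under $\Hom_A(M,-)$, then $\repdim A\le n+2$.

$(5)$ {\rm(Gabriel; see \cite[X.2]{ARS})} If $\rad^2A=0$ and the separated
quiver of $A$ is a disjoint union of Dynkin diagrams, then $A$ is
representation-finite.
\end{Lem}

Paths are composed from right to left, and $1_a$ is the trivial path at a
vertex $a$. A linear combination of paths is {\it uniform} if all its paths
have the same source and the same target. Every space of linear combinations
of paths below is spanned by uniform elements. Tensor products are taken over
the span of the trivial paths, and we often omit the sign $\otimes$ between
spaces.

Gradings are by $\mathbb Z$. For a graded space $Y$, we denote by
$Y\langle-1\rangle$ the same space with all degrees lowered by one.

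\section{Segments and minimal resolutions}

Our algebra will be assembled from pieces of the following kind.

\begin{Def}\label{seg}
A {\rm segment} of length $n\ge0$ is a finite quiver whose vertices are divided
into layers $\Sigma_0,\dots,\Sigma_{n+2}$, with every arrow going from one
layer to the next, together with the data below. Here $V_t$ is the span of the
arrows ending in $\Sigma_t$.

$(1)$ Subspaces $L_t\subseteq V_tV_{t-1}$ for $t\ge2$, and
$C_t\subseteq L_tV_{t-2}\cap V_tL_{t-1}$ for $t\ge3$.

$(2)$ A set of arrows, called {\rm $z$-arrows}, no two of which have the same
source or the same target.

\noindent We require the following for each $t\ge3$.

$(3)$ The paths that occur in elements of $C_t$ and contain no $z$-arrow all
have the same middle arrow, and this arrow is not parallel to a $z$-arrow.
\end{Def}

If paths as in (3) exist, we call their middle arrow {\it special}. Thus each
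$V_t$ contains at most one special arrow.

A {\it window} of a segment consists of three consecutive layers, together with
the arrows, the $z$-arrows and the space $L_t$ between them. If the last window
of one segment is identified with the first window of another, the two can be
concatenated. The result is a segment, since any four consecutive layers lie in
one of the two pieces.

We next define a version of the Koszul complex \cite{P} for segments. Place a
finite-dimensional graded space at each vertex, and let $U_t$ be the sum of
these spaces over $\Sigma_t$. Suppose given maps
\[
 \tau:V_tU_{t-1}\to U_t\quad\text{of degree }0,\qquad
 \eta:L_tU_{t-2}\to U_t\quad\text{of degree }-1,
\]
which respect the vertices. With $U_t=0$ for $t<0$, put
\[
 K_t(U)=C_tU_{t-3}\oplus L_tU_{t-2}\oplus V_tU_{t-1}\oplus U_t .
\]
Let $d$ be the endomorphism $1\otimes\tau+1\otimes\eta$ of $K_t(U)$. Here $\tau$
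is applied to the rightmost arrow and $\eta$ to the two rightmost arrows, and a
term is zero if there are too few arrows. This is well defined by Definition
\ref{seg} (1).

\begin{Def}\label{rep}
We call $U=(U_t,\tau,\eta)$ an {\rm exact representation} of the segment if
$d^2=0$ on every $K_t(U)$, and $K_t(U)$ is acyclic for $3\le t\le n+2$.
\end{Def}

Direct sums of exact representations are exact. Exact representations of two
segments that agree on the common window give an exact representation of the
concatenation.

\begin{Pro}\label{alg}
Let $\mathcal S$ be a segment of length $n\ge1$ whose first and last windows
are identified. There is a finite-dimensional bound quiver algebra $A$ with an
ideal $I$ having the following properties.

$(1)$ $\rad^4A=0$ and $I^3=0$. The algebra $A/I$ has radical square zero, and
the components of its separated quiver are of type $\mathbb A_m$ with $m\le4$.

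$(2)$ Let $U$ be an exact representation of a concatenation of copies of
$\mathcal S$. Assume that $U$ is concentrated in degree $0$ on the first window
and vanishes on the last window. If $U_s$ is nonzero in degree $0$ for some
$s\ge2$, then there is an $A$-module $X$ with $s-2\le\pd X<\infty$.
\end{Pro}

\begin{proof}
Identifying the two windows gives a quiver $\Gamma$ with layers indexed by
$\mathbb Z/n$. Let $H\subseteq k\Gamma$ be the sum of the span of the trivial
paths and all the spaces $V_t$, $L_t$, $C_t$. For an arrow $x$, let
$\partial_x$ be the linear map that sends a path $xw$ to $w$ and all other paths
to zero. By Definition \ref{seg} (1), $H$ is stable under $\partial_x$ and
under the analogous map at the right end of a path. Hence $H^\perp$ is an ideal
of $k\Gamma$, where we use the bilinear form for which the paths are
orthonormal. Put $A=k\Gamma/H^\perp\cong DH$ and $J=\rad A$. The ideal
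$H^\perp$ is admissible, and $J^4=0$.

(1) Call an arrow {\it marked} if it is a $z$-arrow or is special. Let $I$ be
the sum of $J^2$ and the span of the unmarked arrows. This is an ideal. Since
$J^4=0$, its cube is spanned by products of three unmarked arrows. Such a path
is orthogonal to every $C_t$ by Definition \ref{seg} (3). So $I^3=0$.

The algebra $A/I$ is the radical square zero algebra of the quiver of marked
arrows. Its separated quiver is the disjoint union, over $t\in\mathbb Z/n$, of
the graphs of marked arrows from $\Sigma_{t-1}$ to $\Sigma_t$. Each of these is
a matching together with at most one further edge, not parallel to an edge of
the matching. Its components are therefore paths with at most four vertices.

(2) Extend $U$ by zero to all later layers. Then $K_t(U)$ is acyclic for all
$t\ge3$, because $U$ vanishes on the last window. Reading the layers modulo
$n$, we have
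\[
 \bigoplus_{t\ge0}K_t(U)=H\otimes\bigoplus_{t\ge0}U_t .
\]
Give $h\otimes u$ the total degree $t+i$ if $u\in U_t$ has degree $i$. Then $d$
raises the total degree by one. It commutes with all $\partial_x\otimes1$, and
it lowers the length of the paths in $H$.

The transpose of $\partial_x$ is left multiplication by $x$ on $A$. Hence the
dual complex $F=A\otimes\bigoplus_tDU_t$ is a bounded chain complex of
projective $A$-modules whose differential has image in $JF$. Its homology comes
from $K_0(U)$, $K_1(U)$ and $K_2(U)$, and so lies in degrees at most $2$. Thus
$\cdots\to F_3\to F_2$ is a finite minimal projective resolution of
$X=\operatorname{Coker}(F_3\to F_2)$. Since $F_s\ne0$, we have $\pd X\ge s-2$.
\end{proof}

\section{Changes of presentation}

Let $Q$ be a finite quiver. Adjoin a new loop $z_a$ at each vertex $a$, and let
$V$ be the span of these loops and the arrows of $Q$. In formulas, $z$ stands
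for whichever $z_a$ can be composed with its neighbours. For a uniform $v\in V$
put $\kappa_v=vz-zv\in VV$.

\begin{Def}
A {\rm presentation} is a pair $P=(Q,L)$, where $L\subseteq VV$ is a subspace
containing all $\kappa_v$. Its algebra is
$R(P)=kQ/(\bar\rho\mid\rho\in L)$, where the bar replaces each $z_a$ by $1_a$.
\end{Def}

A {\it $P$-module} is a graded $R(P)$-module, with $R(P)$ placed in degree $0$.
The loops $z_a$ act on it as identities. Whenever we add an arrow $x$ to a
presentation, it is understood that $\kappa_x$ is added to $L$.

The window of $P$ has three copies of the vertex set of $Q$, two copies of $V$,
and the space $L$. Its $z$-arrows are the copies of the $z_a$. A $P$-module $Y$
gives data on this window, with $U_t=Y$, with $\tau$ the action, and with
$\eta=0$. A segment {\it from $P$ to $P'$} is one whose first and last windows
are those of $P$ and $P'$. We say that it {\it carries} $Y$ to $Y'$ if it has an
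exact representation given by $Y$ on the first window and by $Y'$ on the last.
In all segments below, the $z$-arrows are the copies of the loops $z_a$.

For $\rho=\sum b_ia_i\in VV$, define
\begin{equation}\label{omega}
\begin{split}
 \omega(\rho)&=\sum(b_ia_iz-b_iza_i+zb_ia_i)\\
 &=\rho z-\sum\kappa_{b_i}a_i=z\rho+\sum b_i\kappa_{a_i}.
\end{split}
\end{equation}
Thus $\omega(L)\subseteq LV\cap VL$, and every path occurring in $\omega(\rho)$
contains $z$. Direct substitution gives $\omega(\kappa_v)=0$.

\begin{Lem}\label{std}
For every $P$-module $Y$, the complex
\[
 K(P,Y):\qquad 0\to\omega(L)Y\to LY\to VY\to Y\to0
\]
with differential $1\otimes\tau$ is acyclic.
\end{Lem}

\begin{proof}
Let $L^\circ$ be the span of the $\kappa_x$, for the arrows $x$ of $Q$. The
subcomplex $L^\circ Y\to VY\to Y$ is acyclic, since $z\otimes y\mapsto y$ and
$\kappa_x\otimes y\mapsto x\otimes y-z\otimes xy$. By \eqref{omega} we have
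$\omega(\rho)\equiv\rho z$ modulo $L^\circ V$. Hence $\omega$ induces an
isomorphism $L/L^\circ\to\omega(L)$, and the quotient complex is the
isomorphism $\omega(L)Y\to(L/L^\circ)Y$ that sends $\omega(\rho)\otimes y$ to
$\rho\otimes y$.
\end{proof}

The next lemma provides three elementary changes.

\begin{Lem}\label{moves}
Let $P=(Q,L)$ be a presentation. In each of the following cases there is a
segment from $P$ to $P'=(Q',L')$ with the stated property.

$(1)$ $Q'$ is a subquiver of $Q$ and $L'\subseteq L$. The segment carries every
$P$-module to its restriction.

$(2)$ $\theta\in VV$ is uniform, and $P'$ is obtained by adding an arrow $x$
parallel to $\theta$ and the relation $xz-\theta$. The segment carries every
$P$-module to itself, with $x$ acting as $\theta$.

$(3)$ $Q'=Q$ and $L'=L+k\sigma$, where $\sigma\in VV$ is uniform, and there are
an arrow $g\in V$ ending at the source of $\sigma$ and a uniform element
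\[
 \gamma\in(\sigma g+LV)\cap VL .
\]
The paths of $\gamma$ without $z$, if any, are assumed to have the same middle
arrow, which is not a loop. The segment carries every $P$-module on which $g$
is bijective to itself.
\end{Lem}

\begin{proof}
We describe the layers with $t\ge3$. They have the vertices of $Q'$, and we
write $V'$ for the space $V$ of $P'$. On these layers we place the asserted
$P'$-module $Y'$, with $\eta=0$. Each $L_t$ acts as zero, so $d^2=0$.

(1) Take $(V_t,L_t,C_t)=(V',L',\omega(L'))$ for $t=3,4,5$. Then
$K_t(U)=K(P',Y')$, which is acyclic by Lemma \ref{std}.

(2) Take
\begin{align*}
 (V_3,L_3,C_3)&=(V',\ L\oplus k(xz-\theta),\ \omega(L)),\\
 (V_4,L_4,C_4)&=(V',\ L',\ \omega(L')).
\end{align*}
Since $\omega(L')=\omega(L_3)$ and $L_3\subseteq V'V$, formula \eqref{omega}
gives $C_4\subseteq L_4V_2\cap V_4L_3$. The complex $K_3(U)$ contains $K(P,Y)$,
and the quotient is the isomorphism
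$(xz-\theta)\otimes y\mapsto x\otimes y$. Finally, $K_4(U)=K(P',Y')$.

(3) If $\sigma\in L$, take the segment of length zero. Otherwise take
\[
 (V_3,L_3,C_3)=(V,\ L\oplus k\sigma,\ \omega(L)\oplus k\gamma).
\]
The assumption on $\gamma$ gives Definition \ref{seg} (3). Since $\sigma g$
acts as zero on $Y$ and $g$ is bijective, $\sigma$ acts as zero. The quotient
$K_3(U)/K(P,Y)$ is the isomorphism $\gamma\otimes y\mapsto\sigma\otimes gy$.
\end{proof}

These changes suffice to realize restriction along a homomorphism.

\begin{Pro}\label{subst}
Let $P=(Q,L)$ and $P'=(Q',L')$ be presentations. Assume that $Q$ has no loops
and that the vertices of $Q'$ are among those of $Q$. Let
$\varphi:R(P')\to R(P)$ be a multiplicative linear map with
$\varphi(1_a)=1_a$ for all vertices $a$ of $Q'$. Then there is a segment from
$P$ to $P'$ which carries every $P$-module $Y$ to the $P'$-module
$\varphi(1)Y$.
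\end{Pro}

\begin{proof}
For each arrow $x$ of $Q'$, choose a uniform lift $f(x)\in kQ$ of $\varphi(x)$.
Put $f(z_a)=1_a$, and extend $f$ linearly and multiplicatively. For $\rho$ in a
uniform basis of $L'$, write $f(\rho)$ as a linear combination of elements
$u\bar rv$, where $r\in L$ is uniform and $u,v$ are paths of $Q$. Choose
$N\ge2$ to be at least $|u|+|v|+2$ for all these terms, and at least twice the
length of every path in every $f(x)$.

We enlarge $P$ by finitely many applications of Lemma \ref{moves} (2) and (3),
always with $g=z$. Write $\widetilde L$ for the current space of relations.

\smallskip
{\it Step 1.} Put $[1_a]=z_a$, and $[x]=x$ for each arrow $x$ of $Q$. In order
of increasing length, add an arrow $[xw]$ with the relation $[xw]z-x[w]$ for
each path $xw$ of $Q$ of length between $2$ and $N$. Extend $[-]$ linearly. For
composable paths $u,v$ with $|uv|\le N$, put
\[
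 \mu(u,v)=[uv]z-[u][v].
\]
Then $\mu(u,v)\in\widetilde L$ whenever $|u|\le1$.

We add the other $\mu(u,v)$ by induction on $|u|$. Write $u=u'x$, where $x$ is
an arrow of $Q$, and put $\sigma=[u'x][v]-[u'][xv]$. We have
\[
 \sigma z-\mu(u',x)[v]=[u'x]\kappa_{[v]}-[u']\mu(x,v).
\]
The only path in this element that may lack a $z$ is $[u']x[v]$, and $x$ is not
a loop. So Lemma \ref{moves} (3) adds $\sigma$, and with it
$\mu(u,v)=\mu(u',xv)-\sigma$.

\smallskip
{\it Step 2.} Suppose that $h$ is a uniform combination of current arrows with
$hz\in\widetilde L$. For any current arrow $y$, including $y=z$, we have
\[
 (yh)z=y(hz),\qquad (hy)z-(hz)y=h\kappa_y .
\]
All paths here contain $z$. So Lemma \ref{moves} (3) allows us to add $yh$ and
$hy$ to $\widetilde L$.

For a uniform $r\in L$, Step 1 gives $[\bar r]z\equiv r\equiv0$ modulo
$\widetilde L$. For each term $u\bar rv$ chosen above, we may therefore add
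$[u][\bar r]\equiv[u\bar r]z$, and then $[u\bar r][v]\equiv[u\bar rv]z$.
Afterwards $[f(\rho)]z\in\widetilde L$ for all $\rho\in L'$.

\smallskip
{\it Step 3.} Add each arrow $x$ of $Q'$ as a new arrow, with the relation
$xz-[f(x)]z$. It acts on $Y$ as $\varphi(x)$. Then use the first paragraph of
Step 2 to add all $yh$ and $hy$ for the elements $h=x-[f(x)]$. For
$\rho=\sum b_ia_i\in L'$ we obtain
\[
 \rho\equiv\sum[f(b_i)][f(a_i)]\equiv[f(\rho)]z\equiv0
 \pmod{\widetilde L}.
\]
Thus $L'\subseteq\widetilde L$, and Lemma \ref{moves} (1) completes the segment.
\end{proof}

The last change creates a vertex. Part (2) is the only place where $\eta$ is
nonzero.

\begin{Lem}\label{cone}
Let $P=(Q,L)$ be a presentation, and let $p\in V$ be uniform from $b$ to $b'$.
Obtain $P'$ by adding a vertex $c$, arrows $\iota:b\to c$ and $\pi:c\to b'$,
and the relation $\rho=\pi\iota-zp$. Below, $Y'$ agrees with $Y$ on $Q$.

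$(1)$ There is a segment from $P$ to $P'$ which carries every $Y$ to the module
$Y'$ with $Y'_c=Y_b$, $\iota=1$ and $\pi=p$.

$(2)$ Let $q:a\to b$ be an arrow of $Q$ with $pq\in L$. There is a segment from
$P$ to $P'$ which carries $Y$ to $Y'$ in both of the following cases:

{\rm(i)} $q$ is bijective on $Y$, and $Y'_c=0$;

{\rm(ii)} $q$ is zero on $Y$, and $Y'_c=Y_b\oplus Y_a\langle-1\rangle$, where
$\iota$ is the inclusion of the first summand and $\pi=(p,0)$.
\end{Lem}

\begin{proof}
We prove (2). Add three layers with the vertices of $P'$, as follows:
\[
\begin{array}{c|ccc}
 t&V_t&L_t&C_t\\ \hline
 3&V\oplus k\iota&L\oplus k\,\iota q&\omega(L)\\
 4&V'&L\oplus k\kappa_\iota\oplus k\rho&\omega(L)\oplus k\,\rho q\\
 5&V'&L'&\omega(L')
\end{array}
\]
We have $\rho q=\pi(\iota q)-z(pq)\in L_4V_2\cap V_4L_3$. Also
$\omega(L')=\omega(L\oplus k\rho)$ lies in $L_5V_3\cap V_5L_4$ by
\eqref{omega}. The only path without $z$ in any $C_t$ is $\pi\iota q$, and
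$\iota$ is not parallel to a $z$-arrow. So this is a segment.

Put $U_t=Y'$ for $t=3,4,5$, and let $\tau$ be the action. Every $L_t$ acts as
zero; in case (i) this uses that $pq=0$ forces $p=0$ on $Y$. In case (i) put
$\eta=0$. In case (ii) put $\eta(\iota q\otimes y)=(0,y)$ on $L_3U_1$, and let
$\eta$ vanish on the summand $L$ of $L_3$ and on all other $L_t$. The composite
$\eta(1\otimes\tau)$ vanishes because $C_3\subseteq LV$. The composite
$\tau(1\otimes\eta)$ vanishes because $\pi(0,y)=0$. Hence $d^2=0$.

We have $K_5(U)=K(P',Y')$. Both $K_3(U)$ and $K_4(U)$ contain the acyclic
subcomplex $K(P,Y)$, so it remains to examine the two quotients.

For $t=3$ the quotient is
$(\iota q\otimes Y_a)\oplus(\iota\otimes Y_b)\oplus Y'_c$. In case (i), $d$ maps
the first summand isomorphically onto the second, and the third is zero. In
case (ii), $d$ maps the first two summands isomorphically onto the third.

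For $t=4$ the quotient is the direct sum of its parts at $c$ and at $b'$. The
part at $c$ is
\[
 \kappa_\iota\otimes Y_b\to(\iota\otimes Y_b)\oplus(z\otimes Y'_c)\to Y'_c ,
\]
which is acyclic as in Lemma \ref{std}. The part at $b'$ is
$(\rho q\otimes Y_a)\oplus(\rho\otimes Y_b)\oplus(\pi\otimes Y'_c)$. It is
isomorphic to the quotient for $t=3$, and hence acyclic.

For (1), omit $\iota q$, $\rho q$ and all terms involving $Y_a$ from the proof
of case (ii).
\end{proof}

\section{Ideals with cube zero}

Let $A$ be an artin algebra with radical $J$. Each of the following conditions
is known to imply $\findim A<\infty$.

\begin{itemize}
\item $J^3=0$ \cite{GZ}.
\item $J^{2l+1}=0$ and $A/J^l$ is representation-finite \cite{Wa}.
\item $I_1I_2J=0$ for ideals $I_1,I_2$ such that $A/I_1$ and $A/I_2$ are
representation-finite \cite{X}.
\end{itemize}

We show that the factor $J$ in the last condition cannot be replaced by a third
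ideal with representation-finite quotient, even if the three ideals coincide.

The following lemma is a variant of \cite[Section 2]{O}, where $k=\mathbb C$.
The group there is of Abels type, and its centrality argument follows
\cite{SR}. We give a proof that covers all fields.

\begin{Lem}\label{group}
There are a finitely presented $k$-algebra $R$, an endomorphism $\alpha$ of
$R$, a central idempotent $e\in R$ and a homomorphism $\varepsilon:R\to k$ with
$\varepsilon(e)=0$, such that the following holds. For every $m\ge1$ there is a
nonzero finite-dimensional $R$-module $Y$ on which
$e,\alpha(e),\dots,\alpha^{m-1}(e)$ act as the identity and $\alpha^m(e)$ acts
as zero.
\end{Lem}

\begin{proof}
Choose a prime $\ell\ne\operatorname{char}k$. Let $G$ be the group with
generators $t_i,u_i,v_i$ for $i=1,2,3$, and $w_2,w_3$, subject to the following
relations.
\begin{itemize}
\item $u_1^\ell=1$.
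\item For $i\ne j$, each of $t_i,u_i,v_i$ commutes with each of $t_j,u_j,v_j$.
\item For $\{i,j\}=\{2,3\}$, the element $w_i$ commutes with $t_it_1$, $t_j$,
$u_j$ and $v_j$, and
\[
 w_i^{-1}u_iw_i=u_iu_1,\qquad w_i^{-1}v_1w_i=v_i^{-1}v_1 .
\]
\end{itemize}

Put $G_i=\langle t_i,u_i,v_i\rangle$ and $\zeta=[u_1,v_1]$, where
$[x,y]=xyx^{-1}y^{-1}$. For $i=2,3$, conjugating $[u_i,v_1]=1$ by $w_i$ gives
$[u_i,v_i^{-1}]\,\zeta=1$. So $\zeta\in G_1\cap G_2\cap G_3$. Every generator
of $G$ centralizes one of the $G_i$, and hence $\zeta$ is central. It follows
that $\zeta^\ell=[u_1^\ell,v_1]=1$.

Let $\alpha$ send each $u_i$ to $t_i^{-1}u_it_i$ and fix the other generators.
The relation $w_i^{-1}u_iw_i=u_iu_1$ is sent to its conjugate by $t_it_1$, and
the other relations are visibly preserved. So $\alpha$ is an endomorphism of
$G$. Put $R=kG$, let $\varepsilon$ be the augmentation, and put
$e=1-\ell^{-1}\sum_{i=0}^{\ell-1}\zeta^i$.

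Now fix $m$. Consider matrices over $\mathbb F_\ell[T]/(T^{m+1}-1)$ with rows
and columns indexed by $0,\dots,4$, and with matrix units $E_{ij}$. The
assignment
\[
 t_i\mapsto1+(T-1)E_{ii},\quad u_i\mapsto1+E_{0i},\quad
 v_i\mapsto1+E_{i4},\quad w_i\mapsto1+E_{i1}
\]
satisfies the relations, and so defines a finite quotient $\overline G$ of $G$.
The image of $\alpha^j(\zeta)$ is $1+T^jE_{04}$. For $0\le j\le m$, these
elements form a basis of a central subgroup $(\mathbb Z/\ell)^{m+1}$ of
$\overline G$. Hence the image of
$e\,\alpha(e)\cdots\alpha^{m-1}(e)(1-\alpha^m(e))$ is a nonzero central
idempotent of $k\overline G$. Let $Y$ be the left ideal that it generates.
\end{proof}

For a graded $R$-module $Y$, let $Y_\alpha$ and $Y_\varepsilon$ denote the same
graded space with $r\in R$ acting as $\alpha(r)$ and as $\varepsilon(r)$,
respectively.

By adding generators for subwords of the relations, we may present $R$ by
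generators $x_1,\dots,x_g$ and finitely many relations
$\sum_{i,j\ge0}\lambda_{ij}x_ix_j=0$, where $x_0=1$. We may assume that
$x_1=e$, that $x_2=1-e$, and that $x_1x_2=0$ is one of the relations. Let $P$
be the presentation with vertices $1,2$, with arrows $a_i:1\to2$ and
$b_i:2\to1$ for $0\le i\le g$, and with $L$ spanned by the $\kappa_v$ and the
elements
\[
 b_0a_0-zz,\qquad a_0b_0-zz,\qquad b_ia_0-b_0a_i,\qquad
 \sum\lambda_{ij}b_ia_j .
\]
In $R(P)$ the arrows $a_0$ and $b_0$ are mutually inverse, and
$x_i\mapsto b_0a_i$ identifies $R$ with $1_1R(P)1_1$. We regard a graded
$R$-module $Y$ as the $P$-module with $Y$ at both vertices, on which $a_i$ and
$b_i$ act as $x_i$.

\begin{Pro}\label{period}
There is a segment $\mathcal S$ of positive length from $P$ to $P$ with the
following properties, for every graded $R$-module $Y$.

$(1)$ If $e$ acts as zero on $Y$, then $\mathcal S$ carries $Y$ to $0$.

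$(2)$ If $e$ acts as the identity on $Y$, then $\mathcal S$ carries $Y$ to
$Y_\alpha\oplus Y_\varepsilon\langle-1\rangle$.
\end{Pro}

\begin{proof}
First apply Lemma \ref{cone} (2) with $q=a_2$ and $p=b_1$. This adds a vertex
$c$ and arrows $\iota:2\to c$ and $\pi:c\to1$. Since $q$ acts as $1-e$, the
space at $c$ is $0$ in case (1), and is $Y\oplus Y\langle-1\rangle$ in case
(2).

Next apply Lemma \ref{cone} (1) with $p=z_c$. This adds a vertex $c'$, arrows
$s:c\to c'$ and $s':c'\to c$ acting as identities, and the relation $s's-zz$.
We have
\[
 (ss'-zz)s-\kappa_sz=s(s's-zz)+z\kappa_s ,
\]
and the only path here without $z$ is $ss's$. So Lemma \ref{moves} (3), with
$g=s$, adds the relation $ss'-zz$. Call the resulting presentation
$\widehat P$. Its quiver has no loops.

In $R(\widehat P)$ put $j=\iota a_0$, so that $\pi j=e$. For $r\in R$ define
\[
 \psi(r)=j\,e\alpha(r)\,\pi+\varepsilon(r)(1_c-je\pi).
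\]
Since $e$ is a central idempotent of $R$, the first term is multiplicative in
$r$ and sends $1$ to the idempotent $je\pi$. Hence $\psi$ is a unital
homomorphism from $R$ to $1_cR(\widehat P)1_c$. In case (2), $\psi(r)$ acts as
$\alpha(r)$ on $Y$ and as $\varepsilon(r)$ on $Y\langle-1\rangle$.

Take a new copy of $P$, and name its vertices $c,c'$ in place of $1,2$. Since
$s$ and $s'$ are mutually inverse, the rules $a_i\mapsto s\psi(x_i)$ and
$b_i\mapsto\psi(x_i)s'$ define a map $R(P)\to R(\widehat P)$ as in Proposition
\ref{subst}. That proposition gives a segment from $\widehat P$ to $P$. Let
$\mathcal S$ be the concatenation of the four segments.
\end{proof}

We can now answer Xi's question.

\begin{Th}\label{main}
Over every field there is a finite-dimensional algebra $A$ with an ideal $I$
such that $I^3=0$, the algebra $A/I$ is representation-finite, and
$\findim A=\infty$. One can take $A$ to be a bound quiver algebra with
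$\rad^4A=0$ and $\rad^2A\subseteq I$.
\end{Th}

\begin{proof}
Let $\mathcal S$ be the segment of Proposition \ref{period}, say of length $n$.
Let $A$ and $I$ be given by Proposition \ref{alg}. Then $I^3=0$, and $A/I$ is
representation-finite by Lemma \ref{known} (5).

Fix $m\ge1$, and place the module $Y$ of Lemma \ref{group} in degree $0$. Since
$\varepsilon(e)=0$, the segment $\mathcal S$ carries
$Y_\varepsilon\langle-1\rangle$ to $0$. For $i<m$, the idempotent $e$ acts as
the identity on $Y_{\alpha^i}$. By induction, the concatenation of $i$ copies
of $\mathcal S$ carries $Y$ to
\[
 Y_{\alpha^i}\oplus Y_\varepsilon\langle-1\rangle\qquad(1\le i\le m).
\]
For $i=m$, the idempotent $e$ annihilates both summands, so one more copy of
$\mathcal S$ carries this module to $0$.

We have obtained an exact representation $U$ as in Proposition \ref{alg} (2),
with $U_{mn+2}$ nonzero in degree $0$. Hence there is an $A$-module $X_m$ with
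$mn\le\pd X_m<\infty$. As $A$ does not depend on $m$, we conclude that
$\findim A=\infty$.
\end{proof}

\begin{Cor}\label{ext}
Over every field, the least extension dimension of a finite-dimensional algebra
of infinite finitistic dimension is two. The same holds for the weak resolution
dimension.
\end{Cor}

\begin{proof}
Take $A$ and $I$ as in Theorem \ref{main}, and let $T$ be the direct sum of the
indecomposable $A/I$-modules. For every $A$-module $X$, the factors of
$X\supseteq IX\supseteq I^2X\supseteq0$ lie in $\add T$. So $\extdim A\le2$.
Now apply Lemma \ref{known} (2) and (3).
\end{proof}

In particular, there is a single $A$-module $M$ such that every $A$-module $X$
has an exact sequence $0\to M_2\to M_1\to M_0\to X\to0$ with $M_i\in\add M$,
although $\findim A=\infty$.

\section{Representation dimension}

To bound the representation dimension, we need sequences that stay exact under
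$\Hom(M,-)$ for a module $M$ containing the injectives as summands. We arrange
this by adding source vertices, and then adapt Auslander's argument with the
powers of the radical \cite{Au}.

\begin{Pro}\label{five}
Let $A$ be a bound quiver algebra with $\rad^4A=0$. There is a
finite-dimensional algebra $\Lambda$ with $\rad^4\Lambda=0$,
$\repdim\Lambda\le5$ and $\findim\Lambda\ge\findim A$.
\end{Pro}

\begin{proof}
Put $J=\rad A$. For each vertex $v$, let $I_v$ be the indecomposable injective
$A$-module at $v$, and put $W_v=\soc^3I_v$. Let $W=\bigoplus_vW_v$ and
\[
 \Lambda=\begin{pmatrix}A&W\\0&\prod_vk\end{pmatrix}.
\]
Thus $\Lambda$ has a new source $v^*$ for each $v$, whose projective module has
radical $W_v$. An $A$-module has the same minimal projective resolution over $A$
and over $\Lambda$. So $\findim\Lambda\ge\findim A$.

Consider the ideals
\[
 \mathfrak a_1=J\oplus W=\rad\Lambda,\quad \mathfrak a_2=J^2\oplus W,\quad
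 \mathfrak a_3=J^3\oplus\soc^2W,\quad \mathfrak a_4=0 .
\]
They satisfy $\mathfrak a_{j-1}\rad\Lambda\subseteq\mathfrak a_j$ for
$j=2,3,4$. In particular, $\rad^4\Lambda=0$.

The injective $\Lambda$-module at $v^*$ is simple. The injective
$\Lambda$-module $E_v$ at $v$ has $A$-part $I_v$, and has the space
$\Hom_A(W_u,I_v)$ at each $u^*$, on which $W_u$ acts by evaluation. Put
\[
 N_{v,j}=E_v/(\soc E_v+\mathfrak a_jE_v),\qquad
 M=D\Lambda\oplus\bigoplus_{j=1}^4
 \Bigl(\Lambda/\mathfrak a_j\oplus\bigoplus_vN_{v,j}\Bigr).
\]
Then $M$ is a generator-cogenerator. Since $\soc E_v\subseteq\mathfrak a_3E_v$,
we have $M/\mathfrak a_jM\in\add M$ for all $j$.

Fix $j\in\{2,3,4\}$. For a module $X$ with $\mathfrak a_jX=0$, let $X'$ be the
submodule annihilated by $\mathfrak a_{j-1}$. It contains $\rad X$. Let
$n_v\in N_{v,j}$ be the class of the inclusion $W_v\to I_v$.

\smallskip
{\it Claim 1: $N_{v,j}=kn_v+N_{v,j}'$.}

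The $A$-part of $N_{v,j}$ is a quotient of $I_v/\soc^{5-j}I_v$, so it is
annihilated by $\mathfrak a_{j-1}$. Modulo multiples of the inclusion, every
map $f:W_u\to I_v$ vanishes on $\soc W_u$. Such a map sends $\soc^{6-j}W_u$ into
$\soc^{5-j}I_v$. Since $\mathfrak a_{j-1}\cap W\subseteq\soc^{6-j}W$, the class
of $f$ lies in $N_{v,j}'$. This proves Claim 1.

\smallskip
{\it Claim 2: If $\mathfrak a_jX=0$ and no $E_v$ is a summand of $X$, then $X$
has a right $\add M$-approximation whose kernel is annihilated by
$\mathfrak a_{j-1}$.}

For each $v$, the classes of the elements $g(n_v)$, for $g:N_{v,j}\to X$, form
a subspace of $X/X'$ at the vertex $v^*$. Choose maps $g_{v,i}$ that give a
basis of this subspace. Complete these bases to a basis of $X/X'$ by elements
lying at single vertices, and cover each added element by an indecomposable
summand of $\Lambda/\mathfrak a_j$. Together with the $g_{v,i}$, this defines
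a map $M_0\to X$ with $M_0\in\add M$. By Claim 1 it induces an isomorphism
$M_0/M_0'\to X/X'$.

Choose a right $\add M$-approximation $M_1\to X'$. Replacing $M_1$ by
$M_1/\mathfrak a_{j-1}M_1$, we may assume that $\mathfrak a_{j-1}M_1=0$. The
resulting map $h:M_0\oplus M_1\to X$ is surjective. Its kernel lies in
$M_0'\oplus M_1$, and so is annihilated by $\mathfrak a_{j-1}$.

It remains to factor all maps $M\to X$ through $h$. Such a map vanishes on
$\mathfrak a_jM$. It also vanishes on each $\soc E_v$, since $E_v$ is not a
summand of $X$. So it suffices to treat three kinds of maps. A map from a
summand of $M$ annihilated by $\mathfrak a_{j-1}$ has image in $X'$, and factors
through $M_1$. A map from $\Lambda/\mathfrak a_j$ lifts, because $h$ is a
surjection of $\Lambda/\mathfrak a_j$-modules. Finally, a map $N_{v,j}\to X$
differs from a linear combination of the $g_{v,i}$ by a map sending $n_v$ into
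$X'$. By Claim 1 this difference has image in $X'$, and so factors through
$M_1$. This proves Claim 2.

\smallskip
Now let $X$ be any $\Lambda$-module. Split off its summands $E_v$, which lie in
$\add M$, and apply Claim 2 for $j=4,3,2$ in turn. The kernels have no summand
$E_v$, since $\mathfrak a_3E_v\ne0$. The last kernel is semisimple, and so lies
in $\add M$. Lemma \ref{known} (4), with $n=3$, gives $\repdim\Lambda\le5$.
\end{proof}

\begin{Th}\label{repdim}
Over every field there is a finite-dimensional algebra $\Lambda$ with
$\findim\Lambda=\infty$ and $\repdim\Lambda\in\{4,5\}$.
\end{Th}

\begin{proof}
Apply Proposition \ref{five} to the algebra of Theorem \ref{main}. The lower
bound on $\repdim\Lambda$ follows from Lemma \ref{known} (1).
\end{proof}

\end{document}
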